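\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Zhang's Theorem on Coarse Quotients]{A Short Proof of Zhang's Theorem on Coarse Quotient Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<q<\infty$. S. Zhang proved that if the ($\beta$)-modulus of a
Banach space $X$ has power type $p$, then no coarse quotient mapping
from a subset of $X$ to a space containing $\ell_q$ is Lipschitz for
large distances. We prove this by one short induction, which uses
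neither an optimal co-Lipschitz constant nor an embedding of trees.
The same induction gives the corresponding theorem for $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<q<\infty$, no bounded linear operator maps $\ell_p$ onto
$\ell_q$. Bates, Johnson, Lindenstrauss, Preiss and Schechtman
\cite{BJLPS} introduced uniform and Lipschitz quotient mappings, and
Lima and Randrianarivony \cite{LR} used Rolewicz's property ($\beta$)
to show that $\ell_q$ is not a uniform quotient of $\ell_p$ either. The
large-scale version of these mappings is due to Zhang \cite{Z15}. Below,
metric spaces are nonempty, $B(x,r)$ is a closed ball, and $E^K$ is the
set of points at distance at most $K$ from some point of $E$.

\begin{definition}\label{CQ}
Let $S$ and $Y$ be metric spaces and $K\geq0$. We call
$f:S\rightarrow Y$ a coarse quotient mapping with constant $K$ if
$$\omega_f(t):=\sup\{d(f(x),f(x')):d(x,x')\leq t\}$$
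is finite for all $t>0$, and to each $\epsilon>0$ there corresponds
$\delta(\epsilon)>0$ with
\begin{align}\label{co}
B(f(x),\epsilon)\subset f\big(B(x,\delta(\epsilon))\big)^K
\qquad\text{for all }x\in S.
\end{align}
When such a mapping exists, $Y$ is a coarse quotient of $S$. We call
$f$ Lipschitz for large distances if for each $r>0$ there is $l(r)>0$
with $d(f(x),f(x'))\leq l(r)\,d(x,x')$ whenever $d(x,x')\geq r$.
\end{definition}

Our purpose is to give a short proof of \cite[Theorem 4.3]{Z15}, which
is restated in full as Theorem \ref{main} below. The earlier proofs
known to us follow one of two routes.

The first is the fork argument of \cite{LR}, used in \cite{Z15} and
made quantitative in \cite{DKLR,Z18}. One introduces the optimal
co-Lipschitz constant at infinity, shows that it is finite and nonzero,
and picks a pair of points that nearly attains it. One then cuts the
segment between them into thirds and follows the error terms through
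three liftings.

The second is due to Baudier and Zhang \cite{BZ}. It combines three
results on the countably branching tree of height $h$: a lower bound of
order $(\log h)^{1/p}$ for its distortion in the domain space, an
embedding into $\ell_q$ with distortion $O((\log h)^{1/q})$ after
Bourgain \cite{Bo} and Matou\v{s}ek \cite{Ma}, and a lifting theorem.
Baudier and Gartland \cite{BG} developed this route into a metric
invariant, umbel convexity; see also \cite{Z22} and
\cite[Section 14.4]{BL}.

The proof given here needs no optimal constant, no approximation and
no tree. We only try to raise the coordinates in a finite set $A$ by
$2^k$, and we ignore what happens to the other coordinates. This weak
requirement passes from $k$ to $k+1$ with one application of property
($\beta$). The only norm in $\ell_q$ that has to be computed is
$\|\mathbf{1}_A\|=|A|^{1/q}$.

Two ideas are borrowed. Applying property ($\beta$) to a lifted fork
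comes from \cite{LR}. Gaining a fixed amount each time the scale doubles
is the self-improvement method of Johnson and Schechtman \cite{JS} and
Kloeckner \cite{Kl}, which was adapted to property ($\beta$) in
\cite{BZ,Z22}. What we add is the induction hypothesis \eqref{claim},
which lets that method run directly on the quotient mapping.

In section 2 we record two elementary properties of the fibers of a
coarse quotient mapping. Section 3 contains the induction and its
consequences for $\ell_q$ and $c_0$. The proofs of Theorems \ref{main}
and \ref{czero} use only the definitions.

\section{Fibers of coarse quotient mappings}

Working with approximate fibers takes care of the constant $K$ and of
the passage to a subspace of the target. Part (i) of the lemma is the
usual subdivision of a segment, as in \cite{BJLPS,Z15}.

\begin{lemma}\label{fibers}
Let $S$ be a subset of a Banach space $X$, and let $f:S\rightarrow Y$ be
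a coarse quotient mapping to a Banach space $Y$ that is Lipschitz for
large distances. Let $Z$ be a nonzero normed space that isomorphically
embeds into $Y$. Then there are $D>0$ and nonempty sets
$F(y)\subset S$, $y\in Z$, such that for every $y\in Z$ and $x\in F(y)$:
\begin{enumerate}
\item[(i)] if $m\in\mathbb{N}$ and $\|v\|\leq m$, then some
$x'\in F(y+v)$ has $\|x-x'\|\leq Dm$;
\item[(ii)] if $x'\in F(y')$ and $\|y-y'\|\geq1$, then
$\|x-x'\|\geq\|y-y'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $L=\max\{\omega_f(1),l(1)\}$ we have
$\|f(x)-f(x')\|\leq L\|x-x'\|+L$ on $S$. Scale an isomorphic embedding
$T:Z\rightarrow Y$ so that $\|Tv\|\geq2(L+K)\|v\|$ for all $v$, where $K$
is the constant of $f$, and put
$$F(y)=\{x\in S:\|f(x)-Ty\|\leq K\},\qquad D=\delta(K+\|T\|).$$
Taking $\epsilon$ large in \eqref{co} shows that $F(y)\neq\emptyset$.

If $x\in F(y)$ and $\|v\|\leq1$, then $T(y+v)\in B(f(x),K+\|T\|)$, so
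\eqref{co} gives (i) for $m=1$. For general $m$, take $m$ steps equal to
$v/m$. For (ii), let $s=\|y-y'\|\geq1$. Then
$$2(L+K)s\leq\|Ty-Ty'\|\leq L\|x-x'\|+L+2K\leq L\|x-x'\|+(L+2K)s,$$
whence $s\leq\|x-x'\|$.
\end{proof}

\section{Coarse quotient mappings and property ($\beta$)}

We use Kutzarova's form \cite{Ku} of Rolewicz's property \cite{Ro}, and
the modulus from \cite{ADC}. A sequence is $t$-separated if any two of
its terms are at distance at least $t$.

\begin{definition}
A Banach space $X$ has property ($\beta$) if for each $t>0$ there is
$0<\eta<1$ such that, for every $x\in B_X$ and every $t$-separated
sequence $(z_j)$ in $B_X$, some $j$ satisfies $\|x-z_j\|\leq2(1-\eta)$.
Its ($\beta$)-modulus is
$$\bar{\beta}_X(t)=1-\sup\Big\{\inf_j\frac{\|x-z_j\|}{2}:
x,z_j\in B_X,\ (z_j)\text{ is $t$-separated}\Big\},$$
for those $t$ for which such a sequence exists. The modulus has power
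type $p$ if there is $\gamma>0$ with $\bar{\beta}_X(t)\geq2\gamma t^p$
for all these $t$.
\end{definition}

Power type $p>1$ has the following homogeneous form, which up to the
constant is a special case of the $p$-umbel inequality of \cite{BG}.
If $x$ and an $s$-separated sequence $(z_j)$, $s>0$, lie in a ball
$B(w,\rho)$, then
\begin{align}\label{fork}
\Big\|\frac{x-z_j}{2}\Big\|^p\leq\rho^p-\gamma s^p
\qquad\text{for some }j.
\end{align}
Indeed, translating and rescaling the ball to $B_X$ gives a $j$ for
which $\theta:=\|x-z_j\|/(2\rho)$ is at most $1-\gamma(s/\rho)^p$. Now
use $\theta^p\leq\theta$ and multiply by $\rho^p$.

\begin{theorem}[Zhang \cite{Z15}]\label{main}
Let $1<p<q<\infty$, let $X$ be a Banach space whose ($\beta$)-modulus
has power type $p$, and let $Y$ be a Banach space into which $\ell_q$
isomorphically embeds. If $S\subset X$, then no coarse quotient mapping
$f:S\rightarrow Y$ is Lipschitz for large distances.
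\end{theorem}

\begin{proof}
Suppose that one is. Apply Lemma \ref{fibers} to the space $Z$ of
finitely supported sequences with the norm of $\ell_q$, and fix
$m\in\mathbb{N}$. We prove the following by induction on $k\geq0$.

\medskip
\noindent\emph{Let $A\subset\mathbb{N}$ satisfy $|A|+k\leq m^q$, and let
$y\in Z$, $x\in F(y)$. Then there are $y'\in Z$ and $x'\in F(y')$ such
that}
\begin{align}\label{claim}
y'=y+2^k\ \text{ on }A,\qquad
\|x-x'\|^p\leq2^{kp}\big((Dm)^p-\gamma k\big).
\end{align}

For $k=0$ this is Lemma \ref{fibers}(i) with $v=\mathbf{1}_A$, because
$\|\mathbf{1}_A\|=|A|^{1/q}\leq m$.

Assume the statement for $k$, and let $|A|+k+1\leq m^q$ and $x\in F(y)$.
The hypothesis, applied to $A$ and $x\in F(y)$, gives $u\in Z$ and
$w\in F(u)$ with
$$u=y+2^k\ \text{ on }A,\qquad
\|x-w\|\leq\rho:=2^k\big((Dm)^p-\gamma k\big)^{1/p}.$$
For $j=1,2,\dots$ in turn, pick $n_j$ outside $A$ and outside the
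supports of $u,u_1,\dots,u_{j-1}$. The hypothesis, applied to
$A\cup\{n_j\}$ and $w\in F(u)$, gives $u_j\in Z$ and $z_j\in F(u_j)$ with
$$u_j=u+2^k\ \text{ on }A\cup\{n_j\},\qquad\|w-z_j\|\leq\rho.$$
If $i<j$, then $u_i(n_j)=0$ and $u_j(n_j)=2^k$, so $(z_j)$ is
$2^k$-separated by Lemma \ref{fibers}(ii). By \eqref{fork}, some $j$
satisfies
$$\|x-z_j\|^p\leq2^p(\rho^p-\gamma2^{kp})
=2^{(k+1)p}\big((Dm)^p-\gamma(k+1)\big).$$
Since $u_j=y+2^{k+1}$ on $A$, the choice $y'=u_j$, $x'=z_j$ completes
the induction.

Now take $A=\emptyset$, $k=\lfloor m^q\rfloor$ and any $x\in F(0)$. The
left side of the inequality in \eqref{claim} is nonnegative, so
$$\gamma\lfloor m^q\rfloor\leq D^pm^p.$$
As $q>p$ and $\gamma$, $D$ do not depend on $m$, this fails for large $m$.
\end{proof}

\begin{remark}
Little about $\ell_q$ was used. Let $X$ be as in Theorem \ref{main}, and
let $f$ be as in Lemma \ref{fibers}, with $Y$ arbitrary. Suppose that
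$(b_n)\subset Y$ satisfies $\|\sum a_nb_n\|\geq\max|a_n|$ for all finite
sums. Norm $Z$ by $\|\sum v(n)b_n\|$ and put $N$ in place of $m^q$. The
same proof shows that if $\|\sum_{n\in A}b_n\|\leq m$ whenever
$|A|\leq N$, then $\gamma N\leq(Dm)^p$. For the identity mapping of
$\ell_p$ this estimate has the correct order.
\end{remark}

\begin{corollary}[\cite{Z15}]
For $1<p<q<\infty$, a Banach space containing an isomorphic copy of
$\ell_q$ is not a coarse quotient of $\ell_p$.
\end{corollary}

\begin{proof}
The ($\beta$)-modulus of $\ell_p$ has power type $p$ \cite{ADC,LR}. If
$f$ is a coarse quotient mapping defined on a whole Banach space, then
subdividing segments gives
$\|f(x)-f(x')\|\leq\omega_f(1)(\|x-x'\|+1)$. Hence $f$ is Lipschitz for
large distances, and Theorem \ref{main} applies.
\end{proof}

In $c_0$ every indicator has norm at most $1$, so the induction never
has to stop and no power type is needed. This recovers
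\cite[Theorem 4.7]{Z15}.

\begin{theorem}[Zhang \cite{Z15}]\label{czero}
Let $X$ be a Banach space with property ($\beta$), and let $Y$ be a
Banach space into which $c_0$ isomorphically embeds. If $S\subset X$,
then no coarse quotient mapping $f:S\rightarrow Y$ is Lipschitz for
large distances.
\end{theorem}

\begin{proof}
Suppose that one is. Apply Lemma \ref{fibers} to the finitely supported
sequences with the supremum norm, and let $\eta$ correspond to $t=1/D$
in the definition of property ($\beta$). We repeat the induction above
for all finite $A$ and all $k\geq0$, with the inequality in
\eqref{claim} replaced by
$$\|x-x'\|\leq\rho_k:=2^k(D-\eta k/2).$$
The case $k=0$ is Lemma \ref{fibers}(i) with $m=1$. In the inductive
step the same construction places $x$ and a $2^k$-separated sequence
$(z_j)$ in $B(w,\rho_k)$. This forces $2\rho_k\geq2^k$. Also
$2^k/\rho_k\geq1/D$, so property ($\beta$) gives a $j$ with
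$$\|x-z_j\|\leq2\rho_k(1-\eta)\leq2\rho_k-2^k\eta=\rho_{k+1}.$$
Thus $\rho_k\geq0$ for every $k$, which is false for $k>2D/\eta$.
\end{proof}

\end{document}
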